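\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of \ref{#1}.}}
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\medskip}

\begin{document}
\title{All but finitely many turnover cores are tetrahedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the singular totally geodesic turnovers in arbitrary orientable hyperbolic 3--orbifolds, up to finitely many exceptional turnover cores. If one cone point of a singular turnover has order at least 10, then, whatever the other two orders are, the turnover comes from one of four explicit families in Coxeter tetrahedra, and its core is finitely covered by a generalized tetrahedral orbifold. We also show that a hyperbolic 3--orbifold containing an immersed turnover with a cone point of order at least 7 contains an embedded turnover. The bound 7 is sharp.
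\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma<\PSL_2(\CC)$ be a Kleinian group and let $Q=\HH^3/\Gamma$. A cocompact hyperbolic triangle subgroup of $\Gamma$ preserves a plane $\Pi$. The group $\Delta$ of all elements of $\Gamma$ that preserve $\Pi$ and each of its sides is again a triangle group. Its quotient $T=\Pi/\Delta$ is a sphere with three cone points, immersed in $Q$, and we call it a \emph{turnover of $Q$}. We say that $T$ is \emph{singular} if $\Pi$ crosses one of its translates. A singular turnover lies in a finite volume suborbifold bounded by embedded turnovers, its \emph{turnover core} (Theorem \ref{T:core}).

Table \ref{Ta:models} describes some generalized Coxeter tetrahedra. The faces have inward unit normals $\alpha_1,\dots,\alpha_4$, reflections $s_1,\dots,s_4$ and dihedral angles $\pi/m_{ij}$. Each row also lists three roots, whose rotations generate a triangle subgroup of the tetrahedral group. We prove that these examples account for every singular turnover with one large cone order.

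\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|c|}
\hline
 & Labels (all others are 2) & Triangle & Type\\ \hline
I & $m_{12}=3,\ m_{23}=l,\ m_{34}=m,\ m_{41}=n$ & $\alpha_1+\alpha_2,\ \alpha_3,\ \alpha_4$ & $(l,m,n)$\\ \hline
II & $m_{12}=m,\ m_{13}=m_{23}=3,\ m_{34}=n$ & $\alpha_1,\ \alpha_2,\ s_3\alpha_4$ & $(m,n,n)$\\ \hline
III & $m_{12}=5,\ m_{23}=m_{41}=3,\ m_{34}=n$ & $\varphi(\alpha_1+\alpha_2),\ \alpha_3,\ \alpha_4$ & $(5,5,n)$\\ \hline
IV & $m_{12}=3,\ m_{13}=5,\ m_{14}=n$ & $\alpha_1,\ \alpha_1+\alpha_2+\varphi\alpha_3,\ \alpha_4$ & $(5,n,n)$\\ \hline
\end{tabular}
\medskip
\caption{Here $\varphi=2\cos(\pi/5)$. We require $l,n\ge3$ in row I and $n\ge4$ in row II. The type is hyperbolic, has an entry at least 10, and is not a permutation of any $(2,3,k)$.}\label{Ta:models}
\end{table}

\begin{theorem}\label{T:main}
Let $T=\Pi/\Delta$ be a singular turnover of an orientable hyperbolic 3--orbifold $\HH^3/\Gamma$, and suppose that some cone point of $T$ has order at least $10$. Then:
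\begin{enumerate}
\item $\Gamma$ contains the rotation group of a tetrahedron from Table \ref{Ta:models}, with $\Delta$ as the listed triangle subgroup.
\item The turnover core of $T$ is finitely covered by the orbifold of a tetrahedron from Table \ref{Ta:models}.
\end{enumerate}
\end{theorem}

Only finitely many types of turnover escape the hypothesis, and each type has finitely many cores by Theorem \ref{T:core}. Hence:

\begin{corollary}\label{C:finite}
With finitely many exceptions, every turnover core is finitely covered by a generalized tetrahedral orbifold.
\end{corollary}

We also prove the analogue for turnovers of the Sphere Theorem:

\begin{theorem}\label{T:turnover}
If an orientable hyperbolic 3--orbifold has a turnover with a cone point of order at least $7$, then it contains an embedded hyperbolic turnover. Consequently, only finitely many such orbifolds contain an immersed hyperbolic turnover but no embedded one.
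\end{theorem}

The number 7 cannot be lowered. The tetrahedron with labels as in row I and $(l,m,n)=(6,3,6)$ has four ideal vertices. Its orbifold contains a $(3,6,6)$ turnover, and it is small by \cite[Theorem 1.1]{R2}.

The subject goes back to Martin, who proved that $(2,3,p)$ turnovers are never singular \cite{Martin} and to whom Kirby attributes the question of whether any turnover can be \cite[Problem 3.70]{Kirby}. Singular examples arise from the work of Baskan and Macbeath \cite{BM} and of Maclachlan \cite{Mac} on compact tetrahedra. Rafalski \cite{R1} introduced the turnover core, obtained the conclusion of Theorem \ref{T:turnover} for orbifolds of volume at least $2\pi$, and proposed the classification of all immersed turnovers as a goal. In \cite{R2} he classified the turnovers in tetrahedral orbifolds with no finite vertices, and gave a conjectural list for all tetrahedra. The examples in Table \ref{Ta:models} are his: they appear in items (4)--(6), (10) and (11) of that list. Our contribution is that nothing else occurs, in any Kleinian group, once one cone order is at least 10. For thrice-punctured spheres in manifolds, the corresponding classification is due to Agol \cite{Agol}. We do not classify the turnovers whose cone orders are all at most 9, so the exceptions in Corollary \ref{C:finite} are not listed.

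Our method is to drill out the singular edge through the large cone point and let its cone angle vary along an algebraic curve. The actions on trees at the ideal points of this curve, in the manner of Culler and Shalen \cite{CS}, determine how two sheets of the turnover can cross.

\section{Definitions}

Our reference for orbifolds is \cite{BMP}. A compact irreducible orientable 3--orbifold is \emph{small} if its boundary consists of turnovers and each closed orientable incompressible 2--suborbifold is parallel to the boundary. A cusped orbifold is small if it becomes so when its cusps are truncated. Two planes \emph{cross} if they meet in a line. A cone order $\infty$ denotes a cusp.

\begin{theorem}[{\cite[Theorem 1.1]{R1}}]\label{T:core}
Let $T$ be a singular turnover of $Q$. There is a finite set of disjoint embedded totally geodesic turnovers and mirrored triangles in $Q$, disjoint from $T$, such that the completion of the complementary component containing $T$ is a small finite volume orbifold with totally geodesic boundary. For each type of $T$ there are finitely many possibilities for this orbifold.
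\end{theorem}

This orbifold is the turnover core. Each Gram matrix $(-\cos(\pi/m_{ij}))$ from Table \ref{Ta:models} has signature $(3,1)$, also when some of $l,m,n$ are $\infty$. It defines a \emph{generalized tetrahedron} $P$, in which the vertices beyond infinity are truncated by their polar planes. The \emph{orbifold of $P$} is the double of $P$ along its four original faces. Its fundamental group is the \emph{rotation group}, generated by the $s_is_j$, and the truncating planes cover its boundary.

It is convenient to regard matrices as normal vectors. The determinant is a quadratic form on $M_2(\CC)$, and its bilinear form is given on $\SL_2(\CC)$ by
\[\ip xy=\tfrac12\tr(xy^{-1}).\]
So $x\perp y$ means that $xy^{-1}$ is a half-turn, and $\ip xy=\pm\frac12$ means that it has order 3. The reflection of $y$ in $x$ is $s_xy=y-2\ip xyx=-xy^{-1}x$. Hence each right coset of a subgroup of $\PSL_2(\CC)$, lifted to $\SL_2(\CC)$, is closed under reflection in its own elements. Equations between isometries are understood up to sign.

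\begin{lemma}\label{L:mirrors}
\textup{(a)} If $\alpha_1,\dots,\alpha_4\in\SL_2(\CC)$ have the Gram matrix of a generalized tetrahedron $P$, then the $\alpha_i\alpha_j^{-1}$ are the elements $s_is_j$ of the rotation group of a copy of $P$.

\textup{(b)} Let $\Delta<G<\PSL_2(\CC)$. Suppose that $x\perp y$, that $\ip x{y'}=\pm\frac12$, that $yy'^{-1}\in\Delta$, and that $\sigma=xy^{-1}$ conjugates $\Delta$ into $G$. Then $\sigma\in G$.
\end{lemma}

\pf{L:mirrors} Realize Minkowski space as the skew-Hermitian matrices. Then (a) holds for the actual normals of $P$. Any basis with the same Gram matrix differs from these by an element of $\mathrm{O}_4(\CC)$. After replacing $P$ by its mirror image if necessary, this element lies in $\mathrm{SO}_4(\CC)$ and so has the form $x\mapsto AxB$, which conjugates the ratios. For (b), put $t=yy'^{-1}$. Then $\sigma^2=(\sigma t)^3=1$, so $\sigma=t(\sigma t\sigma)t$. \done{L:mirrors}

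\begin{definition*}\end{definition*}
A \emph{model} for a pair $\Delta<G$ is a quadruple $(\alpha_1,\dots,\alpha_4)$ in $\SL_2(\CC)$ with the Gram matrix of a row of Table \ref{Ta:models}, labels $\infty$ being allowed, such that all $\alpha_i\alpha_j^{-1}$ lie in $G$ and the ratios of the three listed roots are standard generators of $\Delta$.

\section{Proof of Theorem \ref{T:turnover}}

\pf{T:turnover} Suppose that $Q$ has no embedded hyperbolic turnover, and let $T$ be a turnover of $Q$ whose largest cone order is $r\geq 7$. There is no embedded mirrored triangle, since the boundary of its neighborhood would be a turnover. So $T$ is singular, and $Q$ is its core. Truncate the cusps. Let $A$ be the union of the singular edges of order $r$. These are circles or arcs that end at dihedral vertices, so erasing them gives an orbifold $Q_1$.

We claim that $Q_1$ is irreducible and has no bad 2--suborbifold. Otherwise, take a bad or essential spherical suborbifold $S$, transverse to $A$, having as few cone points as possible when it is regarded as a suborbifold of $Q$. A compression in $Q$ would split $S$ into two spheres with fewer cone points, one of them again bad or essential spherical in $Q_1$. So $S$ either bounds an orbifold ball in $Q$, and hence in $Q_1$, or is parallel to a Euclidean boundary turnover. Both are impossible.

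By the geometrization of 3--orbifolds \cite{BLP,KL}, the universal cover $M$ of $Q_1$ is therefore a manifold, either $S^3$ or contractible. The preimage $L$ of $A$ is a properly embedded 1--manifold, and $M$, with $L$ labeled $r$, is an orbifold cover of $Q$. One standard generator of $\Delta$ dies in $\pi_1(Q_1)$, so $\Delta$ has finite cyclic image there. Thus a finite cover $\widehat T$ of $T$ lifts to $M$, and all its cone points lie on $L$. Since $H_2(M)=0$, it has intersection number zero with each component of $L$. Away from the cone points the map lifts locally to $\HH^3$, so the other intersections contribute multiples of $r$. Therefore \emph{the signed number of cone points of $\widehat T$ on each component of $L$ is divisible by $r$.}

If two cone points of $T$ have order $r$, then $\widehat T=T$. It has three cone points, so some component has signed count $\pm1$ or $\pm3$, a contradiction. Otherwise the other two generators inject into $\pi_1(Q_1)$ and have inverse images. They have a common order $n$ with $3\le n<r$, and one of them, $b$, permutes the $n$ cone points of $\widehat T$ cyclically. Some component of $L$ carries cone points of both signs, so some power of $b$ reverses that component and fixes a point of it. By Smith theory, all nontrivial powers of $b$ have the same connected fixed set. So $b$ fixes a point of $L$. But the local groups of $Q_1$ along $A$ have order at most 2. This contradiction proves the first statement, and the second follows from Theorem \ref{T:core}. \done{T:turnover}

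\section{Proof of Theorem \ref{T:main}}

From now on, $Q$ is the core of $T$, and $A$ is the singular edge of $Q$ through a cone point of $T$ of order $r\ge10$. The first lemma is the only use of the number 10. Estimates of this kind are used in \cite{Martin,R1}.

\begin{lemma}\label{L:perp}
An axis of order $r$ that meets $\Pi$ does so perpendicularly, at a cone point.
\end{lemma}

\pf{L:perp} Suppose that some other axis $Y$ of order $r$ meets $\Pi$ at a point $x$, in a triangle of the tiling with vertices $v_i$ and angles $\pi/n_i$. Let $c_i=\cos(\pi/n_i)$. In the hyperboloid model write $x=\sum a_i\sin(\pi/n_i)v_i$, with $a_i\ge0$. By the law of cosines, with $\{i,j,k\}=\{1,2,3\}$,
\[1=\sum a_i^2+2\sum_{i<j}a_ia_jc_k+\Big(\sum a_ic_i\Big)^2-2\sum a_i^2c_i^2\le\frac43\Big(\sum a_i\Big)^2.\]
The rotations about $Y$ and $v_i$ generate a nonelementary group unless $n_i=2$ and $Y\subset\Pi$. In that case choose $x$ on a side opposite to a right angle, so that $a_i=0$. Whenever $a_i>0$, J{\o}rgensen's inequality \cite{Jor} gives
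\[4\sin^2(\pi/r)\big(1+\sin^2(\pi/n_i)\cosh^2d(x,v_i)\big)\ge1,\]
and so $\sin^2(\pi/n_i)\cosh^2d(x,v_i)\ge\varphi>4/3$. Then
\[1=\sum a_i\sin(\pi/n_i)\cosh d(x,v_i)>\frac2{\sqrt3}\sum a_i\geq 1,\]
which is absurd. \done{L:perp}

Let $N=Q-A$. It has a finite volume hyperbolic structure with totally geodesic boundary. Indeed, in a finite manifold cover of the double of $Q$, the preimage of $A$ is a geodesic link, whose complement is hyperbolic \cite{Kojima}. The structure descends by geometrization and Mostow rigidity. Write $G=\pi_1(N)<\PSL_2(\CC)$, and let $\widetilde N$ be the convex hull of the limit set of $G$. A \emph{meridian} is a conjugate of $\mu^{\pm1}$, where $\mu$ is the primitive parabolic that encircles $A$.

\begin{lemma}\label{L:FA}
If $G$ acts on a tree without inversions and $\mu$ fixes a point, then $G$ fixes a point.
\end{lemma}

\pf{L:FA} Each boundary group and each rigid cusp group of $N$ is generated by three elliptic tree automorphisms with product 1, and so fixes a point \cite{Serre}. Choose an equivariant map from $\widetilde N$ to the tree that is constant on each boundary plane and on each rigid horoball, and that near the cusp of $A$ depends only on the coordinate transverse to $\mu$. The preimage of the edge midpoints projects to a two-sided suborbifold of $N$ with meridional ends, which closes up to a suborbifold $F$ of $Q$. The group carried by each component of $N-F$ fixes a vertex. This property survives compression of $F$ in $Q$ along orbifold disks, including disks that meet $A$. As $Q$ is small, we may assume that every component of $F$ cuts off an orbifold ball or a boundary collar. Each of these regions is a cone or a product, compatibly with $A$. So the component of $N-F$ outside them carries all of $G$. \done{L:FA}

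Call a plane \emph{meridional} if its side-preserving stabilizer in $G$ is a triangle group, each of whose cusps is generated by a meridian. Call it \emph{interior} if it is not a boundary plane of $\widetilde N$.

\begin{lemma}\label{L:connected}
The translates of an interior meridional plane have connected union. Every other interior meridional plane meets this union.
\end{lemma}

\pf{L:connected} The translates are locally finite, and those that enter a small horoball at a fixed point of $\mu$ are parallel and $\mu$--invariant. The components of their union and the components of its complement are the vertices of a tree, in which $\mu$ fixes a vertex. By Lemma \ref{L:FA}, so does $G$. No complementary region is invariant, since its closure is convex and would contain $\widetilde N$. This proves the first claim. If a second orbit of planes missed the first, then, being connected, it would lie in an invariant complementary region. \done{L:connected}

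The next section is devoted to the following statement.

\begin{proposition}\label{P:cusped}
Let $\Pi$ be an interior meridional plane whose side-preserving stabilizer $\Delta$ has a cusp. Then $\Delta<G$ has a model. Moreover, no interior meridional plane has a cocompact stabilizer.
\end{proposition}

\pf{T:main} By Lemma \ref{L:perp}, $T-A$ is a turnover with cusps. Its group injects into $G$, because the complement of the lifts of $A$ that meet $\Pi$ retracts orthogonally to the punctured plane. By rigidity \cite[IX.C]{Maskit}, this group preserves a meridional plane. The plane is interior, since $T$ is not homotopic into $\partial Q$. The group is the whole side-preserving stabilizer, since a larger one would give a larger triangle subgroup of $\Gamma$. So Proposition \ref{P:cusped} supplies a model, with rotation group $H<G$. For each label $\infty$, the parabolic $s_is_j$ is conjugate in $H$ to a cusp generator of the triangle subgroup, and so is a meridian.

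Map $H$ to $\Gamma$. Rotation angles are preserved, and meridians become rotations through $2\pi/r$. So the images of the $\alpha_i\alpha_4^{-1}$ have lifts whose Gram matrix is, up to signs, that of the same row with $\infty$ replaced by $r$. Changing lifts corrects all the signs, except possibly one on the cycle in the diagram of row I, II or III. We may place it at $m_{34}$, $m_{12}$ or $m_{34}$, respectively. A wrong sign there would give exactly one wrong sign in the Gram matrix of the three listed roots. This is impossible, since their ratios are standard generators of the Fuchsian group $\pi_1(T)$. Lemma \ref{L:mirrors}(a) now gives (1).

For (2), consider the truncating planes of the tetrahedron of $H$. They are meridional, and the cocompact ones are boundary planes of $\widetilde N$ by Proposition \ref{P:cusped}. By inspection, the others have type $(2,n,\infty)$ with $3\le n\le\infty$, or $(3,3,\infty)$. Their full stabilizers are again of these types \cite{Sing}. If one of these planes is interior, apply Proposition \ref{P:cusped} to it, and replace $H$ by the new model. The new tetrahedron is in row I with $m=2$, in row II with $m=2$, or in row I with labels $3,3,3,\infty$. Its truncating planes with cusps all have type $(2,3,\infty)$. This type is maximal and is not in the table, so these planes are not interior.

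We may thus assume that every truncating plane bounds $\widetilde N$. Then $H$ and $G$ have the same convex hull, and the orbifold of the tetrahedron finitely covers $N$. The covering has degree one on meridians, so it extends over $A$ when each label $\infty$ is replaced by $r$. \done{T:main}

\section{Turnovers in the Drilled Orbifold}

We now prove Proposition \ref{P:cusped}. \emph{The strategy is as follows.} At each ideal point of a curve of representations, the dual trees of two crossing planes are glued to one another along a line. If every such gluing depends on the ideal point, an extremal argument shows that the planes cross along figure-eight geodesics. If some gluing does not, we obtain groups whose traces have no poles and so are constant. This forces the isometries that carry one plane to the other to commute, and a short computation then identifies them.

\subsection{Preliminaries}\label{SS:prelim}

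Let $s\in\{1,2,3\}$ be the number of cusps of $\Delta$. Then $\Delta$ is normal of index $s$ in a Fuchsian group $\hD=\langle b\rangle*\langle c\rangle$ of type $(p,q,\infty)$, with $p\ge q$:
\begin{itemize}
\item if $s=1$, then $\Delta=\hD$;
\item if $s=2$, then $q=2$, and $\Delta$ has type $(p/2,\infty,\infty)$ and consists of the words of even length in $b^{\pm1}$ and $c$;
\item if $s=3$, then $p=q=3$, and $\Delta$ is the normal closure of $bc$.
\end{itemize}
Put $u=\pi/p$ and $u'=\pi/q$, and take lifts with $\tr b=2\cos u$, $\tr c=2\cos u'$ and $\tr bc=-2$.

The plane $\Pi$ is tiled by regular ideal $p$--gons and $q$--gons, with no bigons if $q=2$. Let $\cT$ be the dual tree, with edges of length one. Let $e\subset\cT$ be the segment between the fixed points of $b$ and $c$, which is half an edge if $q=2$. Two lines in $\cT$ \emph{cross} if the corresponding geodesics do. This means that they meet in a compact segment, their \emph{overlap}, possibly a point, and that they exchange sides along it.

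Let $\cP$ be the $G$--orbit of $\Pi$. We write $\Pi_i$ for its members, and $\Delta_i$ and $\cT_i$ for their groups and trees. A \emph{frame} of $h\Pi$ is an element of $h\hD$, where $h\in G$. By Lemma \ref{L:connected} there are crossing pairs. Since the planes are parallel in the cusps, there are finitely many orbits of them, and the line $\ell_{12}=\Pi_1\cap\Pi_2$ is the axis of a hyperbolic element of $\Delta_1\cap\Delta_2$. Let $\lambda_{12}\subset\cT_1$ and $\lambda_{21}\subset\cT_2$ be the lines that follow $\ell_{12}$.

By the hyperbolic Dehn surgery theorem \cite{DM}, applied to the double of $N$, we can deform $G$ so that $\mu$ is no longer parabolic. So there is a smooth projective curve $X$, with function field $K$, and a representation $G\to\PSL_2(K)$ that specializes to the inclusion at a point $x_0$, such that $\tau=\tr bc$ is not constant. We pass to finite extensions of $K$ whenever necessary. The cusp generators of $\Delta$ have equal traces, so the representation of $\Delta$ extends to $\hD$, with $\tr b$ and $\tr c$ constant. We identify all these elements with their images in $\PSL_2(K)$. For $w\in X$, let $B_w$ be the Bruhat--Tits tree of the valuation at $w$ \cite{Serre}.

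Let $v$ be a pole of $\tau$. The nontrivial powers of $b$ fix exactly one line in $B_v$, and likewise for $c$. These two lines are disjoint, because $bc$ is hyperbolic. So the translates of the bridge between them form a copy of $\cT$. After rescaling $B_v$, we obtain equivariant isometric embeddings $\cT_i\to B_v$. The lines $\lambda_{12}$ and $\lambda_{21}$ have the same image, the axis of a common element. This defines an isometry
\[\theta^v_{12}\colon\lambda_{12}\to\lambda_{21}\]
that respects the orientations of $\ell_{12}$. The pair $(\Pi_1,\Pi_2)$ is \emph{rigid} if $\theta_{12}^v$ is the same for all poles $v$.

The last assertion of Proposition \ref{P:cusped} follows at once. By Lemma \ref{L:connected}, a cocompact interior plane would cross a plane of $\cP$, along the axis of a common hyperbolic element. That element would act hyperbolically on $B_v$, whereas a cocompact triangle group fixes a point.

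\begin{lemma}\label{L:bounded}
\textup{(a)} If $w$ is not a pole of $\tau$, then $\langle G,\hD\rangle$ fixes a point of $B_w$.

\textup{(b)} Let $s=3$, let $\ell_{12}$ be homologically nontrivial in $\Pi_1/\Delta_1$, and let $\gamma\in\Delta_1$. If $\delta$ and $\gamma^{-1}\delta\gamma$ both lie in $\Delta_2$, then they are homologous in $\Delta_2$.
\end{lemma}

\pf{L:bounded} By Lemma \ref{L:FA}, $G$ fixes a vertex $o$ of $B_w$. This settles $s=1$. If $s=2$, the identity $bc+b^{-1}c=2\cos u\cdot c$ shows that $c$ is integral at $o$.

Let $s=3$, put $a_k=b^{-k}(bc)b^k$, and let $\varepsilon^2=2-\tau$. Up to conjugacy,
\[b=\frac{1+V}2,\qquad a_0=1-\frac{\varepsilon^2}2+\varepsilon\sqrt{1-\varepsilon^2/3}\;U+\frac{\varepsilon^2}6V,\]
where $U,V$ are constant anticommuting matrices with $U^2=-1$ and $V^2=-3$. Hence $a_0+a_1+a_2=\frac32\tau+(2-\tau)(b-\frac12)$, which settles (a) unless $\tau(w)=2$. Fix a point $w$ with $\tau(w)=2$. Such a point exists, since $X$ is projective.

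The entries above are power series in $\varepsilon$, so $\hD$ fixes the corresponding vertex of $B_w$. This vertex is the center of the fixed set of $\Delta$, which is a ball of radius $w(\varepsilon)$. Let $o_i$ be the center belonging to $\Pi_i$. The distance $d(o,o_i)$ is at most $w(\varepsilon)$ and does not depend on $i$. The traceless part of a nontrivial $\delta\in\Delta$ is $\varepsilon^n(D+O(\varepsilon))$, where $D$ is a nonzero pure element of the definite rational quaternion algebra generated by $U$ and $V$. As $D$ is semisimple, the line of $B_w$ joining the eigenlines of $\delta$ passes through the center. The coefficient of $\varepsilon$ in $\delta$ is its homology class, if we identify $H_1(\Delta)$ with the lattice spanned by the $U_k=b^{-k}Ub^k$. This lattice is perpendicular to $V$.

Suppose that $\Pi_1=\Pi$ crosses $\Pi_2$ and that $o_1\ne o_2$. Take a nontrivial $\delta\in\Delta_1\cap\Delta_2$. We claim that $D$ is a multiple of $V$. The segments $[o_1,o_2]$ and $[o_1,o]$ start in the same direction, which is an eigenline of $D$. Let $Z$ be a nilpotent matrix with this kernel, defined over the imaginary quadratic field $\mathbb{Q}(D)$. In a basis adapted to $o$, the traceless part of $a_k$ has leading term $z_k=\tr(U_kZ)$ times a fixed nilpotent matrix. The $z_k$ sum to zero and do not all vanish. The $a_k$ are conjugate in $G$ up to inversion. So each ratio $z_k/z_j$ is, up to sign, the square of an eigenvalue of the reduction of an element of $G$ at $o$.

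These eigenvalues are algebraic units, by Bass's argument \cite{Bass}. Indeed, the reduction sends $\mu$ to a matrix of trace $\pm2$, so by Lemma \ref{L:FA} its traces are integral at every discrete valuation. Thus the $z_k$ have equal absolute values, and they are in the ratio of the cube roots of unity. The component of $Z$ perpendicular to $V$ is therefore an eigenvector of conjugation by $b$, and is isotropic. As $Z$ is isotropic too, $Z\perp V$. Both $D$ and $V$ are perpendicular to $Z$ and to its Galois conjugate, and the claim follows.

In particular, $\delta$ is null-homologous. So in (b) we have $o_1=o_2$, and $\gamma\equiv1\pmod\varepsilon$ at this vertex. Conjugation by $\gamma$ preserves the coefficient of $\varepsilon$, which proves (b).

Finally, let $2\eta$ be the largest value of $d(o_1,o_2)$ over crossing pairs. The point of $[o_i,o]$ at distance $\eta$ from $o_i$ is the same for any two crossing planes. By Lemma \ref{L:connected}, it is fixed by $G$. If $\eta=0$, then $\hD$ fixes it. Otherwise it lies on the line of an element $\delta$ as in the claim, within $w(\varepsilon)$ of $o_1$. The eigenlines of $\delta$ agree with those of $b$ modulo $\varepsilon$, so $b$ fixes it. \done{L:bounded}

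A \emph{triple} consists of planes $\Pi_1,\Pi_2,\Pi_3$ in $\cP$ such that $\ell_{12}$ crosses $\ell_{13}$. The planes then meet in one point, and in each $\cT_i$ we have two crossing lines, with overlap $J_i$. A triple is \emph{self-crossing} if $\Pi_3=\gamma\Pi_2$ for some $\gamma\in\Delta_1$. Every crossing pair extends to such a triple, because a turnover has no simple closed geodesic.

At a pole $v$, the three lines in $B_v$ meet pairwise in the images of the $J_i$. So they have a common segment $J_0$, possibly a point, which is the intersection of any two of the $J_i$. In particular, if two pairs in a triple are rigid, then so is the third.

Call a triple \emph{coherent} if its three lines can be oriented so as to agree along every $J_i$ of positive length. In that case, use coordinates on the lines that agree on each $J_i$. Then $\theta^v_{ij}$ is a translation by some $t_{ij}(v)$, and evaluation at a point of $J_0$ gives
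\begin{equation}\label{E:cocycle}
t_{23}(v)=t_{13}(v)-t_{12}(v).
\end{equation}
If the triple is not coherent, then every $J_i$ has positive length, and $J_0$ is a single point that is an endpoint of each $J_i$. Thus the $J_i$ form a tripod in $B_v$.

\subsection{The case when no pair is rigid}\label{SS:moving}

Let $\kappa>0$ be the largest translation length of $(\theta^v_{12})^{-1}\theta^{v'}_{12}$, over all crossing pairs and all poles. Fix $v,v'$ attaining it. A pair is \emph{extremal} if it attains $\kappa$ for this $v,v'$. We then also call $\lambda_{12}$ extremal, and orient it in the direction of the translation. Note that $\lambda_{12}$ and $\lambda_{21}$ induce opposite orientations on $\ell_{12}$.

\begin{lemma}\label{L:extremal}
Crossing extremal lines $\lambda_{12},\lambda_{13}$ run in the same direction along their overlap. If the triple is self-crossing, then it is not coherent, and
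\[0<|J_2|=|J_3|=\kappa-|J_1|\le|J_1|.\]
\end{lemma}

\pf{L:extremal} For a coherent triple, opposite directions would give the pair $(\Pi_2,\Pi_3)$ the translation length $2\kappa$, by \eqref{E:cocycle}. If the triple is also self-crossing, then $t_{13}=\pm t_{12}+\mathrm{const}$ as functions of the pole. The minus sign again gives $2\kappa$, and the plus sign makes $(\Pi_2,\Pi_3)$ rigid. Both are excluded.

For a triple that is not coherent, the end of $J_1$ at which $J_0$ lies determines all three gluings. This end must change from $v$ to $v'$. So the directions agree, and the pair $(\Pi_i,\Pi_j)$ has translation length $|J_i|+|J_j|$. The lemma follows, since $|J_2|+|J_3|\le\kappa$. \done{L:extremal}

Number the sides of each polygon cyclically, and say that a line \emph{turns by $i$} if it joins sides $j$ and $j+i$. An extremal line always turns by $\pm1$. For $s=3$ this is automatic. For $s=1$, any other turn crosses its image under the primitive rotation of the polygon, with overlap a point, contrary to Lemma \ref{L:extremal}. For $s=2$, the rotation through two sides excludes $3\le|i|\le p/2$ in the same way. Also, when $s=2$ the edges of the tiling have a $\Delta$--invariant coorientation, pointing alternately into and out of each polygon. A periodic line with a turn $\pm2$ must have one such turn between inward sides and one between outward sides. Suitable translates of these cross, with overlap a point.

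So an extremal line is a sequence of left and right turns, $L$ and $R$. Both letters occur, since the line is not peripheral. A \emph{run} is a maximal string of equal letters, and it winds about one cusp. Consecutive runs meet at a \emph{switch edge}, whose \emph{shape}, $LR$ or $RL$, does not depend on the direction of travel. We use two facts:
\begin{itemize}
\item Lines that pass through an edge with opposite shapes cross, with overlap one.
\item If two runs about one cusp have length at least 2, and the last polygon of one is the first polygon of the other in the order around the cusp, then their lines cross, with overlap two.
\end{itemize}
If some extremal line has a self-crossing with overlap one, then Lemma \ref{L:extremal} gives $\kappa=2$. In that case every self-crossing triple of an extremal pair has all $|J_i|=1$, and all three of its pairs are extremal.

\subsubsection{One cusp} Here $\Delta$ is transitive on edges. If $q=2$, then $\Delta$ can also reverse an edge, which gives a self-crossing in opposite directions. If $q>2$, then Lemma \ref{L:extremal} forces all switch edges to be traversed from a polygon of the same kind. So all runs have even length and start in a polygon of the same kind. An $L$--run and an $R$--run can then be translated so as to cross with overlap two, in opposite directions. Thus $s\neq1$.

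\subsubsection{Three cusps} Here $\Delta$ has three classes of cusps, and one class of edges for each pair of them. Each run has one end of each shape. So, along a period of an extremal line, the excess of $LR$ switches over $RL$ switches sums to zero over any two edge classes. Hence it vanishes on each class. It follows that there is a self-crossing with overlap one. It also follows that all extremal lines in $\cT_i$ that switch at a given class of edges do so in the same direction.

All runs of extremal lines about a given class of cusps keep the cusp on the same side. If two such runs have ends in a common edge class, this was just shown. If they do not, then both have even length and they can be translated so as to cross with overlap two, and Lemma \ref{L:extremal} applies.

Let $\lambda$ be extremal, and let $\omega$ be the arc in the turnover that corresponds to one of its switch edges. Every passage of an extremal line through $\omega$ belongs to a run about one of the two ends of $\omega$, so all these passages have the same direction. Thus $\lambda$ has positive intersection number with $\omega$, and every extremal line has nonnegative intersection number with $\omega$.

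Now take an extremal self-crossing triple, and let $\delta\in\Delta_2\cap\Delta_3$ translate $\lambda_{23}$ forward. Then $\gamma^{-1}\delta\gamma\in\Delta_2$ translates the extremal line $\gamma^{-1}\lambda_{32}$ backward. These two elements are not homologous, by the previous paragraph, while $\ell_{12}$ is homologically nontrivial. This contradicts Lemma \ref{L:bounded}(b). Thus $s\ne3$.

\subsubsection{Two cusps} The group $\Delta$ is transitive on edges, and an extremal line crosses all edges in the same sense relative to the coorientation. So there is a self-crossing with overlap one. A run of length at least 2 would give one with overlap two, so the letters alternate.

Specialize at $x_0$, and put $a=bc$ and $a'=b^{-1}c$. Every extremal line in $\cT$ is a translate of the axis of $aa'$, the figure-eight geodesic. Up to $\Delta$, the only two such lines that cross with overlap one are the axes of $aa'$ and $a'a$, and these elements translate in the same direction along the overlap. The normalizer of $\Delta$ in $\PSL_2(\CC)$ can invert both of them, and can exchange them.

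Take an extremal self-crossing triple. Let $D_{ij}\in\Delta_i$ be the primitive forward translation along $\lambda_{ij}$, so that $D_{ji}=D_{ij}^{-1}$. Each $(\Delta_i,D_{ij},D_{ik})$ is conjugate to $(\Delta,aa',a'a)$. Hence the oriented axes of $D_{12},D_{23},D_{31}$ pass through one point and make equal angles. A rotation $z$ of order 3 permutes them cyclically. It takes $(D_{13},D_{12})$ to $(D_{21},D_{23})$. Only one element of $\PSL_2(\CC)$ does so, and hence $z\Delta_1z^{-1}=\Delta_2$.

Normalize so that $(\Delta_1,D_{12},D_{13})=(\Delta,aa',a'a)$. Then $z(a'a)z^{-1}=(aa')^{-1}$. So $za^{-1}$ and $za'$ both invert $aa'$, and are half-turns. With $\tr z=1$ we have $z\perp a$, $z^{-1}\perp a'$ and $z+z^{-1}=1$. The quadruple $(z,z^{-1},a,-a')$ has the Gram matrix of row I, with type $(\infty,p/2,\infty)$. Lemma \ref{L:mirrors}(b), applied to $(x,y,y')=(z,a,1)$, gives $z\in G$. So this quadruple is a model.

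\subsection{The case when some pair is rigid}\label{SS:rigid}

Call a rigid pair \emph{matched} if it has frames $f_1,f_2$ with $f_1e\subset\lambda_{12}$ and $\theta_{12}f_1=f_2$ on $e$. Matched pairs exist. To see this, extend a rigid pair to a self-crossing triple, all of whose pairs are then rigid. An endpoint of $J_0$ is an endpoint of at least two of the $J_i$. So for some pair, $\theta$ takes vertices to vertices. Extend this pair to a self-crossing triple. Now an endpoint of $J_0$ is a vertex of all three trees. In two of them it is a translate of the same end of $e$, and that pair is matched.

Let $\cX$ be the set of all $f_1^{-1}f_2$ arising from matched pairs. It is finite and closed under inversion. Each $g\in\cX$ determines a line $\lambda(g)=f_1^{-1}\lambda_{12}$ in $\cT$, which contains $e$ and continues along $b^ie$ and $c^{-k}e$. Here $i=i(g)\in(-p/2,p/2]$ and $k=k(g)\in(-q/2,q/2]$ are nonzero. Moving the frames along the line gives
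\begin{equation}\label{E:step}
b^{-i}gb^j\in\cX,\qquad c^kgc^{-l}\in\cX,
\end{equation}
for some $j\not\equiv0\pmod p$ and $l\not\equiv0\pmod q$.

Suppose that $g,g_1\in\cX$ arise from two pairs of a triple, with the same frame $f_1$, and that $J_0$ meets $f_1e$. The third pair is then matched, and its line passes through an end of $f_1e$. Therefore
\begin{equation}\label{E:closure}
g^{-1}g_1\in\langle b\rangle\cX\langle b\rangle\cup\langle c\rangle\cX\langle c\rangle.
\end{equation}

\begin{lemma}\label{L:abelian}
The elements of $\cX$ commute, as matrices.
\end{lemma}

\pf{L:abelian} Let $E=\langle\cX\rangle$. At every pole, $E$ fixes $e$. Together with Lemma \ref{L:bounded}(a), this shows that the traces of $\langle E,b\rangle$ and of $\langle E,c\rangle$ have no poles on $X$. They are therefore constant. Since $E$ fixes a segment, its commutators have trace 2 at a pole, and hence identically. So $E$ fixes a point of $\mathbb{P}^1(\overline K)$, which we place at $\infty$.

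One of $b,c$ moves $\infty$. The argument is symmetric, so say that $c$ does. After an affine conjugation, $c$ is a constant real matrix. Write $g\in E$ as $z\mapsto\chi z+t$. As $\tr g$ and $\tr gc$ are constant, so are $\chi$ and $t$.

Suppose that $E$ is not abelian. Then the vectors $(\chi-1,t)$ span $\CC^2$, and the constancy of the traces $\tr gb$ makes the first column of $b$ constant. But $b$ is not constant, since $\tau$ is not. So $b(z)=\omega z+y$, where $\omega$ is a root of unity and $y$ is not constant. The relation $gb^j=b^ig'$ from \eqref{E:step} now gives
\begin{equation}\label{E:affine}
\chi(1-\omega^j)=1-\omega^i,\qquad t=\omega^it'.
\end{equation}
If $b$ has order 2, then $\cX$ consists of translations. If $c$ has order 2, then \eqref{E:step} shows that $\cX$ also fixes $c(\infty)$. Either way $E$ is abelian. So both orders are at least 3, and $s$ is 1 or 3.

If $s=1$, then $\langle E,b\rangle<G$ is isomorphic to a discrete group of affine maps. It contains a nonzero constant translation from $E$, and the conjugate of this by $b$ is constant and independent of it. These two have finite index in the group of all its translations, so all its translations are constant. But $[g,b]$ is a nonconstant translation when $\chi\ne1$.

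Let $s=3$. If $j\equiv i$ in \eqref{E:affine}, then $g$ and $g'$ are translations. They are real, since by \eqref{E:step} each carries a real point $c^{-l}(\infty)$ to a real point. Then $t=\omega^it'$ forces $g=1$, which is absurd. So $j\equiv-i$, and $\chi^3=-1$ on all of $\cX$. Take a self-crossing triple of matched pairs, and an edge of $J_1$ that meets $J_0$. The element $h=g^{-1}g_1$ of \eqref{E:closure} has $\chi^3=1$, so it is not in $\langle b\rangle\cX\langle b\rangle$. If $h=c^mg''c^{m'}$, then comparing lower left entries in $c^{-m}h=g''c^{m'}$ gives $\chi(h)=\chi(g'')^{\pm1}$. This is again a contradiction.

So $E$ is an abelian group of affine maps, and its lifts commute. \done{L:abelian}

\emph{From now on we specialize at $x_0$.} When we study one $g\in\cX$, we conjugate so that $f_1=1$. The elements of $\cX$ all lie in the span of $1$ and $g$. Take $b=\operatorname{diag}(e^{\ii u},e^{-\ii u})$. The matrix $g$ is neither diagonal nor antidiagonal, for otherwise $\Pi$ and $g\Pi$ would be perpendicular to one axis. Passing to the mirror image if necessary, we assume that $g_{12}\ne0$.

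\begin{lemma}\label{L:halfturn}
Every $g\in\cX$ satisfies $g\perp b^{i}$ and $g\perp c^{-k}$. The indices of $g^{-1}$ are $-i$ and $-k$, modulo $p$ and $q$. The element $b^ic^k$ preserves the matched pair, and $(i,k)\not\equiv\pm(1,1)$.
\end{lemma}

\pf{L:halfturn} Let $g'=b^{-i}gb^j\in\cX$. Its traceless part is a multiple of that of $g$. Comparing entries gives
\[g_{11}e^{-\ii iu}\sin ju=g_{22}e^{-\ii ju}\sin iu,\]
and also $j\equiv-i$ if $g_{21}\ne0$. When $j\equiv-i$, the displayed equation says that $g\perp b^i$.

Suppose that $g_{21}=0$ and $j\not\equiv-i$. We first check that $j\equiv i$. This is clear if $p\le3$. If $p\ge4$, then $b^s$ and $gb^sg^{-1}$ are rotations in $G$ about distinct asymptotic axes, so their commutator is parabolic. Some element of $g\langle b\rangle$ lies in $G$ and fixes the same point, so it is not loxodromic. Thus $|g_{11}|=1$, and $j\equiv i$. The displayed equation now gives $g=1+Z$ and $g'=1+e^{-2\ii iu}Z$, with $Z$ nilpotent. As $c$ moves the fixed point of $g$, we have $\ip Zc\ne0$, and the previous paragraph applies with $c$ in place of $b$. So each of $g,g'$ is perpendicular to a power of $c$. This makes both $\ip Zc$ and $e^{-2\ii iu}\ip Zc$ real, contrary to $i\not\equiv-i$.

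Hence $g\perp b^i$, and in the same way $g\perp c^{-k}$. The two elements in \eqref{E:step} are then both $g^{-1}$, which gives the indices of $g^{-1}$. Also $b^ic^k=g\,b^{-i}c^{-k}g^{-1}$. So $b^ic^k$ preserves both planes and both sets of frames. It preserves their common line, so it is not parabolic. \done{L:halfturn}

By the lemma, there is $\nu=\nu(g)\ne0$ with
\begin{equation}\label{E:nu}
g_{11}=-\ii\nu e^{\ii iu},\qquad g_{22}=\ii\nu e^{-\ii iu},\qquad \ip g{b^m}=\nu\sin((i-m)u).
\end{equation}

\begin{lemma}\label{L:turn}
Let $i$ be the largest value of $|i(g)|$ on $\cX$, and suppose that $i\ge2$. Put $d=2$ if $s=2$ and $i$ is odd, and $d=1$ otherwise. Then either $i=d+1$, or $(d,i,p)=(2,5,10)$. Some $g$ with $i(g)=i$ has a lift with $\nu=1/(2\sin du)$, and if $d=1$ then every such $g$ does.
\end{lemma}

\pf{L:turn} Let $i(g)=i$, and let $j$ be a multiple of $d$ with $0<j<i$. Then $b^j$ lies in $\Delta$ or in $\Delta\, b^ic^k$, so $(\Pi,b^jg\Pi)$ is a matched pair in $\cP$. The lines $\lambda(g)$ and $b^j\lambda(g)$ cross, and their overlap is the fixed vertex of $b$. The third line of this triple passes through that vertex, so
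\[h:=g^{-1}b^jg=b^mg''b^{m'}\qquad\text{for some }g''\in\cX.\]
Write $i'',\nu''$ for the data of $g''$. Put $x=2\nu^2-1$ and $n=-(m+m'+i'')$. From \eqref{E:nu},
\[h_{11},\,h_{22}=\cos ju\pm\ii x\sin ju,\qquad h_{12}=-2\nu\sin(ju)e^{-\ii iu}g_{12}.\]
Comparing diagonal entries gives $\cos ju=-\nu''\sin nu$ and $x\sin ju=-\nu''\cos nu$. So $n\not\equiv0\pmod p$, and
\begin{equation}\label{E:x}
x=\cot ju\,\cot nu,\qquad x''=\cos2ju+(1-\cos2ju)x^2,
\end{equation}
where $x''=2\nu''^2-1$. The traceless part of $g''$ is that of $g$ multiplied by
\begin{equation}\label{E:scale}
-2\nu\sin(ju)\,e^{-\ii(i+m-m')u}.
\end{equation}
So $\nu''\cos i''u$ is $\nu\cos iu$ multiplied by the same factor. As $2\nu^2\sin ju\sin nu=\cos((n-j)u)$, we obtain
\begin{equation}\label{E:key}
\cos ju\,\cos i''u=e^{-\ii(i+m-m')u}\cos((n-j)u)\cos iu.
\end{equation}

\emph{Suppose that $i<p/2$.} The phase in \eqref{E:key} must be real. When $p$ is even, this gives $n\equiv i+i''\pmod2$. For $j\in\{1,2\}$ with $j<i$, we have
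\[\cos iu<\cos ju\,\cos((i-1)u).\]
For $j=1$ this is the addition formula. For $j=2$, the ratio $\cos iu/\cos((i-1)u)$ decreases with $i$, and $\cos^22u-\cos3u=(1-\cos u)(1+\cos u-\cos3u)>0$. So for these $j$, equation \eqref{E:key} forces $|i''|=i$ and $n\equiv2j$, and hence $\nu^2=1/(4\sin^2ju)$. Taking $j=d$ gives the stated value of $\nu$. If $d=1$ and $i\ge3$, then $j=2$ gives a different value, which is impossible.

If $d=2$ and $i\ge5$, take $j=4$. Since $x=\cot2u\cot4u$, equation \eqref{E:x} gives $n\equiv2$. So $i''$ is odd, and $\cos4u\cos i''u=\cos2u\cos iu$. This forces $|i''|\le i-2$. But
\[2\cos4u\cos((i-2)u)-2\cos2u\cos iu=\cos((i-6)u)-\cos((i-2)u)>0,\]
a contradiction.

\emph{Suppose that $i=p/2$.} The traceless parts of the elements of $\cX$ are proportional, so by \eqref{E:nu} they all have this index. Thus \eqref{E:x} and \eqref{E:scale} apply to all of them, and $x$ is always real. If $|x|\ge1$, then $|\nu|\geq1$ or $x=-1$, and the latter is excluded by $\nu\ne0$ once we pass to $g''$, which has $x''\ge1$. Repeated use of $j=p/2-1$ then multiplies $|g_{12}|$ by at least $2\cos u>1$ at each step. This is impossible in a finite set. So $|x|<1$ and $|\nu|<1$ throughout $\cX$.

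Applying \eqref{E:scale} with $j=d$ to an element with least $|g_{12}|$ gives $\sin du>1/2$. So $(d,p)$ is $(1,4)$, $(2,6)$ or $(2,10)$. Let $x_*=\cot du\cot2du$, which is $0$, $-1/3$ or $1/\sqrt5$, respectively. The first equation of \eqref{E:x}, with $j=d$, leaves only the values $0$ and $\pm x_*$ for $x$. The second shows that $x=0$ occurs only when $p=4$, and that $x''=x_*$. This is the stated value of $\nu$. \done{L:turn}

We need one more observation. Suppose that $0<i(g)<p/2$ and $-q/2<k(g)<0$. Then $\lambda(g)$ and $\lambda(g^{-1})$ cross, with overlap $e$. We claim that \emph{if $g$ and $g^{-1}$ arise from the same frame $f_1$, then $g^2\in\cX$.} By \eqref{E:closure} and symmetry, we may write $g^{-2}=b^mg''b^{m'}$. Comparing upper right entries, the traceless part of $g^{-2}$ is that of $g''$ multiplied by some $\eta$ with $|\eta|=1$. If $g_{21}\ne0$, the lower left entries give $\eta^2=1$. If $g_{21}=0$, then $\nu$ and $\nu''$ are $\pm1$ and $\tr g$ is real, so the diagonal entries show that $\eta$ is real. In both cases $g^{-2}=(g'')^{\pm1}$, as claimed.

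Note also that an element of $\cX$ with $|i|<p/2$ is determined by $i$, since it is perpendicular to $b^i$ and lies in a fixed plane of matrices containing $1$. The same holds for $k$.

We can now write down the models. Their Gram matrices are computed from \eqref{E:nu} and Lemma \ref{L:halfturn}.

\subsubsection{One cusp} Here $\cX\subset G$, and every element of $\cX$ arises with $f_1=1$. The triangle of $\Delta$ has normals $1,-b,-c^{-1}$. By Lemma \ref{L:turn}, applied to both $b$ and $c$, we have $|i|,|k|\le2$. Moreover, $|i|=2$ implies $\tr g=\pm2\cos u$, and $|k|=2$ implies $\tr g=\pm2\cos u'$.

Suppose that $i$ and $k$ are both positive for some $g$. Up to exchanging $b$ and $c$, there are two possibilities. If $(i,k)=(2,1)$, then
\[(-g,\ g-b,\ -c^{-1},\ 1)\]
is a model from row I, of type $(\infty,q,p)$. If $(i,k)=(2,2)$, then $p=q$, and
\[(-b,\ -c^{-1},\ g,\ -g^2)\]
is a model from row II, of type $(\infty,p,p)$.

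Otherwise the observation above applies to every element of $\cX$ or to its inverse. So $\cX$ is closed under squaring, and it consists of at most two pairs $\{g,g^{-1}\}$. It therefore contains an element of order 3 or 5. An element with $|i|=2$ has order $p\ge5$, and similarly for $k$. So an element $h$ of order 3 has $(i,k)=\pm(1,-1)$. If there is an element of order 5, then both values of $|i|$ and of $|k|$ occur. In that case $p=q=5$, and the element $h$ of trace $2\cos(2\pi/5)=1/\varphi$ has $(i,k)=\pm(1,-1)$. Choose $h$ with $(i,k)=(1,-1)$ and with positive trace. Then
\[(h,\ h^{-1},\ -b,\ -c^{-1})\]
is a model from row I, of type $(p,\infty,q)$, in the first case. It is a model from row III in the second.

\subsubsection{Two cusps} Here $k=1$, so $|i|\ge2$ by Lemma \ref{L:halfturn}. The triangle of $\Delta$ has normals $-b,b^{-1},c$. Take $g$ as in Lemma \ref{L:turn}. Then $g\perp c$ and $\ip g{b^{i-d}}=\frac12$, and $i-d$ is odd. Also $gc^{-1}$ conjugates $\Delta$ to $\Delta_2$. So $gc^{-1}\in G$ by Lemma \ref{L:mirrors}(b). The models are
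\[
\begin{array}{lll}
i=2: & (-b,\ b^{-1},\ b-g,\ s_{b-g}c), & \text{row II, type }(p/2,\infty,\infty);\\[2pt]
i=3: & (-g,\ g-b,\ c,\ b^{-1}), & \text{row I, type }(\infty,\infty,p/2);\\[2pt]
i=5: & (-b,\ b+b^{-1}-\varphi g,\ g,\ c), & \text{row IV, type }(5,\infty,\infty).
\end{array}
\]
All of these vectors are obtained from $\pm b,b^{-1},c,g$ by reflections, so their ratios lie in $G$.

\subsubsection{Three cusps} Every element of $\cX$ has $(i,k)=\pm(1,-1)$, so $\cX=\{g,g^{-1}\}$, where $g\perp b$ and $g\perp c$. The two lines of a self-crossing triple in $\cT_1$ share an edge. So $g$ and $g^{-1}$ arise from the same frame. Hence $g^2\in\cX$, and we may take $g+g^{-1}=1$. Apply Lemma \ref{L:mirrors}(b) to $(g,b,c^{-1})$ and to $(g^{-1},c^{-1},b)$. It gives $gb^{-1}\in G$ and $g^{-1}c\in G$. As $bc\in G$, we get $g^2\in G$, and then $b\in G$. This is impossible, since $\Delta$ is the whole side-preserving stabilizer of $\Pi$.

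This completes the proof of Proposition \ref{P:cusped}. \done{P:cusped}

\noindent\emph{Summary.} In the notation of \cite{R2}, a singular turnover with a cone point of order at least 10, in any orientable hyperbolic 3--orbifold, is the image under an orbifold covering of one of the following:
\begin{enumerate}
\item the $(l,m,n)$ turnover of $T[2,l,m;2,n,3]$;
\item the $(m,n,n)$ turnover of $T[3,m,2;2,n,3]$;
\item the $(5,5,n)$ turnover of $T[2,3,n;2,3,5]$;
\item the $(5,n,n)$ turnover of $T[2,2,n;3,5,2]$.
\end{enumerate}
Here each tetrahedral orbifold is taken with its funnels attached. The turnover core is finitely covered by the orbifold of one of these tetrahedra.

\end{document}
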